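# Mutual information is universal: side decisions, hidden states, and the cost of attention

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Sims's model of rational inattention can reproduce every model of costly information acquisition, once the agent has one decision that the analyst does not observe. Take any convex, Blackwell-monotone cost whose value is continuous in the prior. An agent with mutual information costs, facing a fixed side decision on a refined state space, approximates its values and choices across priors and menus. On finite data the representation is exact, and its only restrictions are common supports and strict forms of the Caplin–Dean axioms. The number of hidden states orders the known families of costs: none gives posterior separability, one gives $f$-information, and further states give a strict hierarchy that is dense in all costs. Smooth $f$-information is represented exactly on bounded payoffs, and its $f$-mean is the agent's behavior in the hidden state.

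## 1 Introduction

Models of rational inattention form a ladder. At the bottom is mutual information (Sims, 2003), which leads to logit choice (Matějka and McKay, 2015; Caplin, Dean, and Leahy, 2019). Above it are the posterior-separable costs (Caplin, Dean, and Leahy, 2022) and the $f$-information costs of Bloedel, Denti, and Pomatto (2025), henceforth BDP. At the top are the *canonical* costs, which are required only to be convex and Blackwell monotone (Caplin and Dean, 2015). Each rung allows strictly more behavior than the one below. Experimental evidence against mutual information (Dean and Neligh, 2023) has been a leading reason to climb. The question behind much of this work is how far one can climb while keeping the structure of the logit solution.

These comparisons assume that the task studied by the analyst is the only use the agent has for information. We drop that assumption. The analyst sees a state $\theta$ and an action $a$. The agent distinguishes a finer state $x$, also takes a *side action* $b$, and maximizes

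$$\mathbb E\,[\,a(\theta)+b(x)\,]-\kappa\, I(x;\,a,b), \tag{1}$$

where $I$ is mutual information. The side decision is the same in every problem the analyst poses. So is the distribution of $x$ given $\theta$. Program (1) is the textbook Shannon model, with one of its two decisions unobserved.

Our main result is that (1) generates the whole ladder. Every canonical cost whose value is continuous in the prior is approximated by some instance of (1), uniformly over compact sets of priors and bounded menus (Theorem 1). The cost need not be smooth, finite, or posterior separable. It may be a capacity constraint, a price list for a few laboratory tests, or a cost that does not depend on the prior. In each case, behavior is a limit of mixtures of Matějka–McKay logit rules.

In the second part of the paper, we characterize exactly the finite datasets that (1) can produce (Theorem 2). Apart from common supports and the treatment of ties, the conditions are those that Caplin and Dean (2015) derived for *arbitrary* costs. Varying the prior adds no restriction. Thus every sharper test of mutual information, posterior separability, or $f$-information is also a test of the hypothesis that the observed task stands alone.

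In the third part, we count the hidden states, meaning the states of the agent in excess of those of the analyst. At a fixed prior, and up to closure, the correspondence is as follows (Theorem 3).

| Hidden states | Costs generated by (1) | Actions needed at an optimum |
|---|---|---|
| $0$ | posterior separable | at most $\lvert\Theta\rvert$ |
| $1$ | $f$-information | at most $\lvert\Theta\rvert+1$ |
| $k$ | divergences from $k$ optimized references | at most $\lvert\Theta\rvert+k$ |
| unrestricted | all canonical costs | no bound |

For smooth $f$-information and bounded payoffs, no approximation is needed (Theorem 4). The $f$-mean, which BDP define as the solution of a minimization problem, is then the distribution of the agent's action in the hidden state.

The side decisions we construct are tailored to the target cost, and $\kappa$ is typically large relative to the observed stakes. The results therefore describe what the Shannon model cannot rule out, rather than what is typical. Section 7 gives a condition under which its usual predictions survive.

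### 1.1 Related literature

**Families of costs.** Caplin and Dean (2015) and de Oliveira, Denti, Mihm, and Ozbek (2017) characterize canonical costs. Denti (2022), Caplin, Dean, and Leahy (2022), and de Oliveira and Mensch (2025) characterize posterior separability. Hébert and Woodford (2021), Pomatto, Strack, and Tamuz (2023), and Bloedel and Zhong (2025) give foundations for particular alternatives to mutual information. BDP, building on Csiszár (1972), derive optimality conditions for $f$-information and show that it is strictly more general than posterior separability. Ui (2026) and Melo (2026) study related divergence costs. Our results place these families inside a single model.

**Several decisions.** That mutual information separates independent decisions is central to de Oliveira (2014). De Lara (2026) studies how an added decision changes the value of information. It is familiar that payoffs and posterior-separable costs enter a concavification only through their difference (Caplin and Dean, 2013; Gentzkow and Kamenica, 2014). The first row of the table is essentially this observation. The other rows depend on hidden states and are, to our knowledge, new.

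**Latent structure.** Theorem 1 is an analogue of the theorem of McFadden and Train (2000) that mixed logit approximates random utility. Theorem 2 is in the spirit of Varian (1988) on unobserved goods, and its strict inequalities parallel Chiappori and Rochet (1987). Representing a complicated set as the projection of a simple one is the idea behind extended formulations (Yannakakis, 1991). Counting one additional signal per constraint goes back at least to Le Treust and Tomala (2019).

## 2 Setup

Let $\Theta$ be a set of $d\ge2$ states, and let $\Delta^\circ$ be the set of full-support priors. An action is a payoff vector $a\in\mathbb R^\Theta$, and a *menu* $A$ is a nonempty finite set of actions. We write $\mathcal A_L$ for the menus contained in $[-L,L]^\Theta$, and

$$u_A(p)=\max_{a\in A}\langle p,a\rangle\qquad(p\in\mathbb R^\Theta_+).$$

Products, logarithms, and exponentials of vectors are taken coordinatewise. A scalar added to a vector is added to each coordinate.

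An experiment $P$ consists of a finite signal set $S$ and distributions $P_\theta\in\Delta(S)$. Put $P(s)=(P_\theta(s))_{\theta\in\Theta}$. The gross value of $P$ is $U(P,\pi,A)=\sum_s u_A(\pi P(s))$.

**Definition 1.** A cost $C(P,\pi)\in[0,\infty]$ is *canonical* if, for every $\pi\in\Delta^\circ$, it is zero on uninformative experiments, does not increase under garbling, and is convex and lower semicontinuous on each $\Delta(S)^\Theta$.

The *value* of a decision problem $(\pi,A)$ is

$$V_C(\pi,A)=\sup_P\;U(P,\pi,A)-C(P,\pi).$$

For a canonical cost, the supremum is attained by a *choice rule* $P\in\Delta(A)^\Theta$ whose signals are followed as recommendations. Such rules are called $C$-optimal. Note that $V_C(\pi,\{0\})=0$. Restricting attention to canonical costs loses no behavior (Caplin and Dean, 2015; de Oliveira et al., 2017).

## 3 Shannon environments

### 3.1 Side decisions and hidden states

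**Definition 2.** A *Shannon environment* $E=(X,\tau,\nu,B,\kappa)$ consists of:

- a finite set $X$ and a surjection $\tau:X\to\Theta$;
- conditional probabilities $\nu(x)>0$ that sum to one on each fiber $\tau^{-1}(\theta)$;
- a nonempty set $B\subset\mathbb R^X$ of side actions;
- a price of information $\kappa>0$.

The environment has $k=|X|-d$ *hidden states*. The set $B$ is finite, except in Lemma 1 and Theorem 4, where it may be compact.

A prior $\pi$ induces the prior $\tilde\pi(x)=\pi(\tau x)\nu(x)$ on $X$. We identify $a\in\mathbb R^\Theta$ with $a\circ\tau\in\mathbb R^X$. A *strategy* $Q$ assigns to each $x$ a finitely supported distribution $Q_x$ on $A\times B$. The agent chooses $Q$ to maximize (1), and we denote the maximum by $W(\pi,A)$. The analyst observes

$$P_\theta(a)=\sum_{x\in\tau^{-1}(\theta)}\nu(x)\sum_{b}Q_x(a,b).$$

We call $P$ *$E$-optimal* if it arises in this way from an optimal strategy. The value of the observed task is

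$$V_E(\pi,A)=W(\pi,A)-W(\pi,\{0\}).$$

**Remark 1.** The side decision may lie in the future. Since $I(x;a,b)=I(x;a)+I(x;b\mid a)$, program (1) also describes an agent who chooses $a$, learns more at the same price, and then chooses $b$, without discounting.

### 3.2 Review: the logit solution

Call $\lambda\in\mathbb R^X$ *admissible* for $A$ if

$$\sum_{x\in X}\exp\frac{a(x)+b(x)-\lambda(x)}{\kappa}\le1\qquad\text{for all }(a,b)\in A\times B. \tag{2}$$

The following is a dual form of the conditions in Matějka and McKay (2015) and Caplin, Dean, and Leahy (2019).

**Lemma 1.** *Let $B$ be compact. The minimum*

$$D(\pi,A)=\min\{\langle\tilde\pi,\lambda\rangle:\lambda\text{ admissible for }A\}$$

*is attained, and $W(\pi,A)=\kappa\langle\tilde\pi,\log\tilde\pi\rangle+D(\pi,A)$. For a strategy $Q$ and an admissible $\lambda$, the following are equivalent:*

1. *$Q$ is optimal and $\lambda$ attains the minimum.*
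2. *Every pair $(a,b)$ that $Q$ uses induces the posterior $e^{(a+b-\lambda)/\kappa}$ on $X$.*

Writing $\alpha$ for the unconditional distribution of $(a,b)$, observed behavior is therefore a mixture of logits:

$$P_\theta(a)=\sum_{x\in\tau^{-1}(\theta)}\nu(x)\,\frac{\sum_b\alpha(a,b)\,e^{(a(\theta)+b(x))/\kappa}}{\sum_{a',b'}\alpha(a',b')\,e^{(a'(\theta)+b'(x))/\kappa}}. \tag{3}$$

### 3.3 The reduced cost

For an experiment $P$ on $S$, consider the strategies on $S\times B$ whose observed part is $P$. The *reduced cost* of $P$ is the net payoff that the agent gives up in order to produce it:

$$C_E(P,\pi)=W(\pi,\{0\})-\max_Q\big\{\mathbb E[b(x)]-\kappa I(x;s,b)\big\}.$$

**Lemma 2.** *The cost $C_E$ is canonical. Its value is $V_E$, and its optimal rules are the $E$-optimal rules.*

If $B$ has one element, $C_E$ is $\kappa$ times mutual information, however many hidden states there are. If there are no hidden states, $C_E$ is posterior separable, whatever $B$ is. Only the two features together lead further.

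## 4 Universality

### 4.1 Approximation theorem

**Theorem 1.**

1. *Let $C$ be a canonical cost such that $V_C(\cdot,A)$ is continuous on $\Delta^\circ$ for every $A$. For every compact $\Pi\subset\Delta^\circ$ and all $L\ge\epsilon>0$, there is a Shannon environment $E$ with*
$$|V_E(\pi,A)-V_C(\pi,A)|\le\epsilon\qquad\text{for all }\pi\in\Pi,\ A\in\mathcal A_L.$$
*It has at most $(c_\Pi L/\epsilon)^{d-1}$ hidden states, where $c_\Pi$ depends only on $\Pi$.*
2. *Conversely, suppose $V_{E_n}\to V$ pointwise. Then $V=V_C$ for a unique canonical cost $C$. In every decision problem, each limit point of $E_n$-optimal rules is $C$-optimal. If the convergence is uniform on compact sets of priors, then $V(\cdot,A)$ is continuous.*

Letting $\Pi$ and $L$ grow while $\epsilon\to0$ gives one sequence of environments that works for all decision problems. Wherever $C$ has a unique optimal rule, the logit mixtures (3) converge to it. Part 2 shows that the hypotheses of part 1 cannot be weakened.

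The continuity hypothesis is mild. It holds for prior-invariant costs and for Csiszár information, because $V_C$ is then convex in $\pi$. It holds for jointly continuous costs by the maximum theorem. At a single prior it is no restriction, since the cost can be frozen at that prior.

### 4.2 The role of hidden states

Suppose there are two equally likely states. The agent may run one free test, whose three equally likely outcomes give posteriors $\tfrac14,\tfrac12,\tfrac34$. She can learn nothing else.

To mimic her, take $\kappa$ large and let the side decision refund the entropy cost of exactly these three posteriors. Any other learning is then too expensive. But this is not yet the right model, because Bayes' rule lets the agent put all the weight on $\tfrac14$ and $\tfrac34$.

Now split one state in two, and lift the three posteriors to the vertices of a triangle centered at the prior. Only equal weights on the vertices average to the prior. The agent can run the test, but she cannot reweight its outcomes.

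The proof applies this device to many experiments at once. Each is refunded up to its cost under $C$, and the hidden states force the agent to use it in the right proportions. A quadratic term in the refund makes her select experiments designed for priors close to her own.

## 5 Revealed preference

A *dataset* is a finite list of observations $(\pi_i,A_i,P^i)$, where $P^i\in\Delta(A_i)^\Theta$. An environment $E$ *rationalizes* the dataset if each $P^i$ is $E$-optimal in $(\pi_i,A_i)$.

Let $S_i\subset A_i$ be the set of actions chosen with positive probability. For $a\in S_i$, let $\beta_{ia}$ be its unconditional probability and $p_{ia}\in\Delta(\Theta)$ its revealed posterior. Put $U_i(A)=U(P^i,\pi_i,A)$. The dataset has *common supports* if every $p_{ia}$ has full support.

Caplin and Dean (2015) show that data with a common prior are consistent with some cost if and only if two axioms hold. *No improving action switches* (NIAS) says that $a$ is optimal in $A_i$ at $p_{ia}$. *No improving attention cycles* (NIAC) says that

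$$\sum_t\,[\,U_{i_t}(A_{i_{t+1}})-U_{i_t}(A_{i_t})\,]\le0$$

along every cycle of observations. We need strict versions that allow some ties, such as the same problem being observed twice.

**Definition 3.** A dataset is *strictly consistent* if its observations can be partitioned into groups, each with a common prior, and assigned shifts $s_i\in\mathbb R^\Theta$, so that the pooled menus $A_I=\bigcup_{i\in I}(A_i-s_i)$ satisfy:

- **(S1)** For $i\in I$ and $a\in S_i$, the action $a-s_i$ is the unique optimum in $A_I$ at $p_{ia}$.
- **(S2)** For distinct groups $I_1,\dots,I_n$ with a common prior, where $n\ge2$ and $I_{n+1}=I_1$, and for any $i_t\in I_t$,
$$\sum_{t=1}^n\,[\,U_{i_t}(A_{I_{t+1}})-U_{i_t}(A_{I_t})\,]<0.$$

With singleton groups, these are NIAS and NIAC with strict inequalities.

**Theorem 2.** *A dataset is rationalized by a Shannon environment if and only if it has common supports and is strictly consistent. In that case it is rationalized for every sufficiently large $\kappa$, with $K-1$ hidden states and at most $K$ side actions, where $K=\sum_i|S_i|$. If the groups are singletons, each $P^i$ can be made the unique $E$-optimal rule.*

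No condition links observations with different priors. In particular, data that violate invariance under compression, locally invariant posteriors, or Denti's (2022) test of posterior separability can come from an agent whose cost is exactly mutual information. The data also place no upper bound on $\kappa$.

## 6 Counting hidden states

In this section the prior $\pi$ is fixed and omitted from the notation. We say that $C$ is a *limit* of environments $E_n$ if $V_{E_n}\to V_C$ uniformly on each $\mathcal A_L$.

### 6.1 A hierarchy of costs

**Definition 4.** A cost has *order $k$* if

$$C(P)=\min_{\alpha_1,\dots,\alpha_k\in\Delta(S)}\ \sum_{s\in S}F\big(P(s),\alpha_1(s),\dots,\alpha_k(s)\big),$$

where $F:\mathbb R_+^{d+k}\to[0,\infty]$ is convex, positively homogeneous, and lower semicontinuous, with $F(0)=F(\mathbf 1)=0$.

Costs of order $0$ are exactly the posterior-separable costs. For $k=1$, put $f(z)=F(z,1)$. Then

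$$C(P)=\min_{\alpha\in\Delta(S)}\sum_s\alpha(s)\,f\big(P(s)/\alpha(s)\big),$$

with terms where $\alpha(s)=0$ defined by lower semicontinuous extension. This is BDP's definition of $f$-information, and a minimizing $\alpha$ is their *$f$-mean*.

**Theorem 3.** *For every $k\ge0$:*

1. *An environment with $k$ hidden states has a reduced cost of order $k$.*
2. *Every cost of order $k$ is a limit of environments with $k$ hidden states.*
3. *Under a cost of order $k$, every menu has an optimal rule that uses at most $d+k$ actions. Some cost of order $k+1$ is not a limit of environments with $k$ hidden states.*
4. *There is a canonical cost $C$ such that, for every $L>0$, every environment with $k$ hidden states satisfies*
$$\sup_{A\in\mathcal A_L}|V_E(A)-V_C(A)|\ge c\,L\,(d+k)^{-2/(d-1)},$$
*where $c>0$ depends only on $\pi$.*

So $f$-information is, up to closure, the Shannon model with one hidden state. BDP's bound of $d+1$ on consideration sets is the usual bound for mutual information, applied to the agent's own state space.

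By Theorems 1 and 3, the number of hidden states needed for accuracy $\epsilon$ is polynomial in $L/\epsilon$ in the worst case. The exponent lies between $(d-1)/2$ and $d-1$. We do not determine it.

### 6.2 Exact representation of $f$-information

Let $f^\star$ be the convex conjugate of $f$. We maintain BDP's regularity assumption: $f$ is superlinear and essentially strictly convex, and $\mathbf 1$ lies in the relative interior of its domain.

**Theorem 4.** *Suppose $f^\star$ is twice continuously differentiable with an everywhere positive definite Hessian. For every $L$ there is a Shannon environment with one hidden state and compact $B$ such that, for all $A\in\mathcal A_L$, its value and its set of optimal rules equal those of $f$-information. Moreover, there is a state $y\in X$ such that, under every optimal strategy, the distribution of $a$ in state $y$ is an $f$-mean of the observed rule.*

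The theorem covers Csiszár information, $f(z)=\sum_\theta\pi(\theta)\phi(z(\theta))$, whenever $\phi^\star$ has a continuous and positive second derivative. On bounded stakes, the response functions that BDP derive for these costs are therefore exact predictions of the Shannon model.

## 7 When mutual information is robust

Our constructions use side decisions whose payoffs are related to $\theta$. Some such relation is necessary. Write $I(P,\pi)$ for the mutual information between $\theta$ and the signal of $P$.

**Proposition 1.** *Suppose every side action depends on $x$ only through a statistic $\omega(x)$. Then*

$$\kappa\,[\,I(P,\pi)-I(\theta;\omega)\,]\ \le\ C_E(P,\pi)\ \le\ \kappa\, I(P,\pi).$$

When $\omega$ is independent of $\theta$, the reduced cost is exactly $\kappa I(P,\pi)$. In general, the Shannon model applied to the observed task alone misstates values by at most $\kappa I(\theta;\omega)$.

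# Appendix

For $m\in\mathbb R^X_+$, let $|m|$ be its total mass and $\tau m\in\mathbb R_+^\Theta$ its marginal. Put

$$h(m)=\sum_x m(x)\log\frac{m(x)}{|m|},\qquad h(0)=0.$$

This function is continuous, convex, and positively homogeneous. The symbol $\|\cdot\|$ denotes the Euclidean norm. We use three elementary facts.

- **(F1)** If $\sum_xe^{v(x)/\kappa}\le1$, then $\langle m,v\rangle\le\kappa h(m)$. For $m\ne0$, equality holds if and only if $m/|m|=e^{v/\kappa}$. This is Gibbs' inequality.
- **(F2)** If $q\in\Delta(X)$ has full support and $\langle q,e^{Y/\kappa}\rangle\le1$, then $\langle q,Y\rangle\le0$, strictly unless $Y=0$. This follows from $e^y>1+y$ for $y\ne0$.
- **(F3)** If $q\in\Delta(X)$ and $\|Y\|_\infty\le\kappa$, then $\langle q,e^{Y/\kappa}\rangle\le1+\langle q,Y\rangle/\kappa+\|Y\|_\infty^2/\kappa^2$. This follows from $e^y\le1+y+y^2$ for $|y|\le1$.

## A Proofs of the results in Section 3

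### A.1 Proof of Lemma 1

A strategy corresponds to a finite family of vectors $m_{ab}(x)=\tilde\pi(x)Q_x(a,b)\ge0$ that sum to $\tilde\pi$. Its net payoff is

$$\kappa h(\tilde\pi)+\sum_{a,b}\big[\langle m_{ab},a+b\rangle-\kappa h(m_{ab})\big].$$

If $\lambda$ is admissible, (F1) bounds this by $\kappa h(\tilde\pi)+\langle\tilde\pi,\lambda\rangle$. Equality holds exactly under condition 2 of the lemma. It remains to exhibit a pair that attains equality.

Let $y$ maximize $\langle\tilde\pi,\log y\rangle$ over the compact convex hull of $\{e^{(a+b)/\kappa}\}$. Write $y=\sum\alpha(a,b)e^{(a+b)/\kappa}$ with $\alpha$ a finitely supported distribution. The first-order condition says that $\lambda=\kappa\log(y/\tilde\pi)$ is admissible, and that (2) binds on the support of $\alpha$. The vectors $m_{ab}=\alpha(a,b)e^{(a+b-\lambda)/\kappa}$ sum to $\tilde\pi$ and satisfy condition 2. ∎

### A.2 Proof of Lemma 2

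Fix $\pi$, and let $\lambda_0$ attain $D(\pi,\{0\})$. For $m\in\mathbb R^X_+$ define

$$\Phi(m)=\min\Big\{\sum_{b\in B}\big[\kappa h(m_b)-\langle m_b,b-\lambda_0\rangle\big]:\ m_b\ge0,\ \sum_bm_b=m\Big\}.$$

The function $\Phi$ is convex, positively homogeneous, and lower semicontinuous. It is nonnegative by (F1), and $\Phi(\tilde\pi)=0$ by Lemma 1. Substituting the payoff formula of A.1 into the definition of $C_E$ gives

$$C_E(P,\pi)=\min\Big\{\sum_s\Phi(m_s):\ m_s\ge0,\ \sum_sm_s=\tilde\pi,\ \tau m_s=\pi P(s)\Big\}. \tag{4}$$

Minimizing a jointly convex, lower semicontinuous function over a compact variable preserves both properties. Garbling the $m_s$ along with $P$ does not raise $\sum_s\Phi(m_s)$, by sublinearity. If $P$ is uninformative, taking each $m_s$ proportional to $\tilde\pi$ gives zero. So $C_E$ is canonical. The remaining claims follow by maximizing (1) first over strategies with a given observed rule, and then over that rule. ∎

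The same argument shows that costs of order $k$ are canonical.

## B Two constructions

**Splitting a state.** Fix $\theta^*\in\Theta$ and a finite set $Z$. Replace $\theta^*$ by equally likely states indexed by $Z$, and leave the other states unchanged. This creates $|Z|-1$ hidden states. We regard vectors in $\mathbb R^Z$ as vectors in $\mathbb R^X$ that vanish outside $Z$. For $p\in\Delta^\circ$, $z\in Z$, and $\mu\in\Delta(Z)$, define

$$q[p,z,\mu]=\tilde p+\eta\,(\delta_z-\mu),\qquad\text{where }\tilde p(x)=p(\tau x)\nu(x).$$

Given finitely many such triples, we fix $\eta>0$ so small that all these vectors have full support. Each is a probability vector with marginal $p$. Taking marginals shows that

$$\sum_jw_j\,q[p_j,z_j,\mu_j]=\tilde\pi\iff\sum_jw_jp_j=\pi\ \text{ and }\ \sum_jw_j(\delta_{z_j}-\mu_j)=0. \tag{5}$$

**Refunding entropy.** Fix $(X,\tau,\nu)$, finitely many full-support $q_j\in\Delta(X)$, and prices $c_j\in\mathbb R$. Define

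$$\mathrm{LP}(\pi,A)=\max\Big\{\sum_jw_j\,[u_A(\tau q_j)-c_j]:\ w\ge0,\ \sum_jw_jq_j=\tilde\pi\Big\}.$$

**Lemma 3.** *Let $\mathcal M$ be a finite collection of menus, and let $\epsilon>0$. For all large $\kappa$, the side actions $b_j=\kappa\log q_j-c_j$ satisfy*

$$\mathrm{LP}(\pi,A)\le D(\pi,A)\le\mathrm{LP}(\pi,A)+\epsilon$$

*for every $A\in\mathcal M$ and every $\pi$ at which the program is feasible.*

**Proof.** By linear programming duality, $\mathrm{LP}(\pi,A)$ is the minimum of $\langle\tilde\pi,\lambda\rangle$ over the polyhedron

$$\Lambda_A=\{\lambda:\ \langle q_j,a-c_j-\lambda\rangle\le0\text{ for all }j\text{ and all }a\in A\}.$$

Admissibility reads $\langle q_j,e^{(a-c_j-\lambda)/\kappa}\rangle\le1$. By (F2), admissible vectors lie in $\Lambda_A$. This gives the first inequality.

The polyhedron $\Lambda_A$ depends on neither $\pi$ nor $\kappa$, and the set of minimizers is one of its finitely many nonempty faces. Choose one point from each nonempty face of each $\Lambda_A$, $A\in\mathcal M$. Let $H$ bound $\|a-c_j-\lambda\|_\infty$ over these points and the corresponding $a$ and $j$. For $\kappa\ge H$, (F3) gives

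$$\langle q_j,e^{(a-c_j-\lambda)/\kappa}\rangle\le1+H^2/\kappa^2\le e^{H^2/\kappa^2}.$$

Hence $\lambda+H^2/\kappa$ is admissible, and $D\le\mathrm{LP}+H^2/\kappa$. ∎

**Reducing to finitely many menus.** Let $G$ be a finite $\epsilon$-net of $[-L,L]^\Theta$ in the sup norm, with $0\in G$. Let $\mathcal M$ be the collection of its nonempty subsets. Rounding a menu in $\mathcal A_L$ to $G$ changes $u_A$ by at most $\epsilon$ on $\Delta(\Theta)$. It therefore changes the value of any cost by at most $\epsilon$. So an approximation on $\mathcal M$ extends to $\mathcal A_L$ with an additional error of $2\epsilon$.

## C Proof of Theorem 1

### C.1 Part 1

Write $V=V_C$, and take $\mathcal M$ as above. We obtain accuracy $9\epsilon$, which suffices after rescaling $\epsilon$. Choose $\varpi>0$ so that all coordinates of all priors in $\Pi$ are at least $2\varpi$. Let $\Pi'$ be the set of priors with all coordinates at least $\varpi$.

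We use the following rounding fact. Every $p\in\Delta(\Theta)$ is a convex combination of points $z\in\Delta(\Theta)$ with $Nz$ integral and $\lfloor Np\rfloor\le Nz\le\lceil Np\rceil$. This holds because the polytope defined by these bounds and a fixed integer sum has integral vertices.

*Step 1: a grid of priors.* By uniform continuity there is $M>0$ such that

$$|V(\rho,A)-V(\pi,A)|\le\epsilon+M\|\rho-\pi\|^2\qquad(\rho,\pi\in\Pi',\ A\in\mathcal M). \tag{6}$$

By the rounding fact, there is a finite set $R\subset\Pi'$ such that every $\pi\in\Pi$ is a convex combination of points $\rho\in R$ with $M\|\rho-\pi\|^2\le\epsilon$.

*Step 2: a grid of posteriors.* Let $N=\lceil4L/(\epsilon\varpi)\rceil$. Let $Z$ be the set of full-support $z\in\Delta(\Theta)$ with $Nz$ integral, so that $|Z|\le N^{d-1}$.

For each $t=(\rho_t,A_t)\in R\times\mathcal M$, take a $C$-optimal rule, and let $c_t<\infty$ be its cost. Move each of its posteriors $p$ to $p'=(1-\delta)p+\delta\rho_t$, where $\delta=\epsilon/(4L)$. All coordinates of $p'$ are at least $1/N$, so the rounding fact spreads $p'$ over points of $Z$. The result is a distribution $\mu_t\in\Delta(Z)$ with mean $\rho_t$.

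Each posterior has moved by at most $2\delta+d/N\le\epsilon/L$ in the $\ell_1$ norm, and $u_A$ is $L$-Lipschitz in that norm. Writing $\mu_t[A]=\sum_z\mu_t(z)u_A(z)$, we obtain

$$\mu_t[A]-c_t\le V(\rho_t,A)+\epsilon\quad(A\in\mathcal M),\qquad\mu_t[A_t]-c_t\ge V(\rho_t,A_t)-\epsilon. \tag{7}$$

*Step 3: the linear program.* Split $\theta^*$ using $Z$. For every $t$ and $z$, take the posterior $q[z,z,\mu_t]$ with price $c_t+M\|\rho_t\|^2$. Given weights $w_{tz}\ge0$, put $w_t=\sum_zw_{tz}$. By (5), the weights are feasible at $\pi$ if and only if

$$\sum_tw_{tz}=\sum_tw_t\,\mu_t(z)\quad\text{for all }z,\qquad\text{and}\qquad\sum_tw_t\rho_t=\pi.$$

The objective thus depends only on $(w_t)$. Conversely, any $(w_t)\ge0$ with $\sum_t w_t\rho_t=\pi$ arises from the feasible weights $w_{tz}=w_t\mu_t(z)$. For such weights, $\sum_tw_t=1$ and $\sum_tw_t\|\rho_t\|^2-\|\pi\|^2=\sum_tw_t\|\rho_t-\pi\|^2$. Therefore

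$$\mathrm{LP}(\pi,A)+M\|\pi\|^2=\max\Big\{\sum_tw_t\big(\mu_t[A]-c_t-M\|\rho_t-\pi\|^2\big):\ w\ge0,\ \sum_tw_t\rho_t=\pi\Big\}.$$

Let $\pi\in\Pi$ and $A\in\mathcal M$. By (6) and (7), every bracket is at most $V(\pi,A)+2\epsilon$. Now write $\pi$ as in Step 1 and use the indices $t=(\rho,A)$. These weights are feasible, and each bracket they use is at least $V(\pi,A)-4\epsilon$.

*Step 4: the environment.* Apply Lemma 3. For large $\kappa$,

$$-4\epsilon\le D(\pi,A)+M\|\pi\|^2-V(\pi,A)\le3\epsilon\qquad(\pi\in\Pi,\ A\in\mathcal M).$$

Subtract the same inequality for $A=\{0\}$. Since $V_E(\pi,A)=D(\pi,A)-D(\pi,\{0\})$, we get $|V_E-V|\le7\epsilon$ on $\Pi\times\mathcal M$. Hence $|V_E-V|\le9\epsilon$ on $\Pi\times\mathcal A_L$. There are fewer than $N^{d-1}$ hidden states. ∎

### C.2 Part 2

Fix $\pi$ and omit it. Define

$$C(P)=\sup_{A'}\,[\,U(P,A')-V(A')\,].$$

This cost is convex, lower semicontinuous, and Blackwell monotone, because each $U(\cdot,A')$ is. It is nonnegative because $V(\{0\})=0$. It vanishes on uninformative experiments because $V(A')\ge u_{A'}(\pi)$. So $C$ is canonical, and $V_C\le V$ by construction.

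Let $P^n$ be $E_n$-optimal in $A$, and suppose $P^n\to P$ along a subsequence. Write $G(P)=\sum_a\langle\pi P(a),a\rangle$ for the gross payoff of a choice rule. For every menu $A'$,

$$U(P^n,A')-V_{E_n}(A')\le C_{E_n}(P^n)=G(P^n)-V_{E_n}(A).$$

Taking limits and then the supremum over $A'$ gives $C(P)\le G(P)-V(A)$. Hence $V_C(A)=V(A)$, and $P$ is $C$-optimal.

For uniqueness, let $C'$ be canonical with value $V$. Then $C\le C'$ by the definition of value. Every affine function on $\Delta(S)^\Theta$ can be written as $P\mapsto\sum_s\langle\pi P(s),a_s\rangle-\gamma$. If such a function lies below $C'$, then $V(\{a_s:s\in S\})\le\gamma$, so it lies below $C$. Since $C'$ is the supremum of its affine minorants, $C'\le C$.

Finally, $D(\cdot,A)$ is concave and finite on $\Delta^\circ$, and hence continuous. So each $V_{E_n}(\cdot,A)$ is continuous, and so is a locally uniform limit. ∎

## D Proof of Theorem 2

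**Necessity.** Let $Q^i$ be an optimal strategy with observed rule $P^i$, and let $\lambda_i$ attain $D(\pi_i,A_i)$. By Lemma 1, all posteriors induced by $Q^i$ have full support. Hence the dataset has common supports.

Place $i$ and $j$ in the same group when $\pi_i=\pi_j$ and $\lambda_i-\lambda_j$ is constant on every fiber of $\tau$. For each group $I$, we can then write $\lambda_i=\lambda_I+s_i$ with $s_i\in\mathbb R^\Theta$. The vector $\lambda_I$ is admissible for $A_I$.

Let $i\in I$, and let $Q^i$ use the pair $(a,b)$. Its posterior is $q=e^{(a-s_i+b-\lambda_I)/\kappa}$. For any group $J$ and any $a'\in A_J$, put

$$Y=(a'-\lambda_J)-(a-s_i-\lambda_I). \tag{8}$$

Admissibility of $\lambda_J$ at $(a',b)$ says that $\langle q,e^{Y/\kappa}\rangle\le1$. By (F2), $\langle q,Y\rangle<0$ unless $Y=0$.

If $J=I$, then $Y=a'-(a-s_i)$. Averaging over $b$ given $a$ yields (S1).

If $J\ne I$ has the same prior $\pi$, then $\lambda_I-\lambda_J$ is not constant on fibers, so $Y\ne0$. For each $a$, take $a'$ optimal in $A_J$ at $p_{ia}$. Averaging over $(a,b)$ gives

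$$U_i(A_J)-U_i(A_I)<\langle\tilde\pi,\lambda_J-\lambda_I\rangle.$$

Summing around a cycle yields (S2).

**Sufficiency.** *Step 1: multipliers on $\Theta$.* For distinct groups with a common prior, give the edge $(I,J)$ the weight $\max_{i\in I}[U_i(A_J)-U_i(A_I)]$. By (S2), all cycles have negative weight. This remains true after adding a small constant to every edge. Taking maximal path weights gives numbers $v_I$ such that $v_J-v_I$ strictly exceeds the original weight of each edge $(I,J)$.

Let $\pi_J$ be the prior of group $J$, and put $\ell_J=v_J+M\|\pi_J\|^2-2M\pi_J\in\mathbb R^\Theta$. Then

$$\langle\pi_I,\ell_J-\ell_I\rangle=v_J-v_I+M\|\pi_I-\pi_J\|^2.$$

For large $M$, therefore,

$$U_i(A_J)-\langle\pi_i,\ell_J\rangle<U_i(A_I)-\langle\pi_i,\ell_I\rangle\qquad\text{whenever }i\in I\ne J. \tag{9}$$

*Step 2: lifting.* Split $\theta^*$ using $Z=\{(i,a):a\in S_i\}$. Let $\mu_i\in\Delta(Z)$ put mass $\beta_{ia}$ on $(i,a)$, and define $q_{ia}=q[p_{ia},(i,a),\mu_i]$. By (5), $\sum_a\beta_{ia}q_{ia}=\tilde\pi_i$.

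Define $r_J\in\mathbb R^Z$ by

$$r_J(i,a)=u_{A_J}(p_{ia})-\langle p_{ia},\ell_J\rangle-\gamma_J,$$

where the constant $\gamma_J$ makes the coordinates sum to zero. Put $\lambda_J=\ell_J+r_J/\eta$. Since $\langle\tilde p_{ia},r_J\rangle=0$,

$$\langle q_{ia},\lambda_J\rangle=\langle p_{ia},\ell_J\rangle+r_J(i,a)-\langle\mu_i,r_J\rangle=u_{A_J}(p_{ia})-U_i(A_J)+\langle\pi_i,\ell_J\rangle.$$

Thus, for $a'\in A_J$,

$$\langle q_{ia},a'-\lambda_J\rangle\le U_i(A_J)-\langle\pi_i,\ell_J\rangle,$$

with equality if and only if $a'$ is optimal in $A_J$ at $p_{ia}$. Let $i\in I$ and define $Y$ by (8). By (S1) and (9), $\langle q_{ia},Y\rangle<0$, except when $J=I$ and $a'=a-s_i$. In that case $Y=0$.

*Step 3: side actions.* For $i\in I$ and $a\in S_i$, let

$$b_{ia}=\kappa\log q_{ia}-(a-s_i)+\lambda_I.$$

Consider observation $j\in J$ and the vector $\lambda_J+s_j$. The left side of (2) at the pair $(a'+s_j,b_{ia})$ equals $\langle q_{ia},e^{Y/\kappa}\rangle$. There are finitely many vectors $Y$, and none depends on $\kappa$. By (F3), for all large $\kappa$ this expression is below one whenever $Y\ne0$. So $\lambda_J+s_j$ is admissible for $A_j$.

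Now consider the strategy that uses $(a,b_{ja})$ with probability $\beta_{ja}$ and posterior $q_{ja}$. It satisfies condition 2 of Lemma 1, so it is optimal. Its observed rule is $P^j$.

If the groups are singletons, the pairs $(a,b_{ja})$ are the only ones at which (2) binds. Every optimal strategy then mixes the posteriors $q_{ja}$, and (5) forces the weights to be $\beta_{ja}$. ∎

## E Proof of Theorem 3

Given $(X,\tau,\nu)$, select one state from each fiber, and call the remaining states $y_1,\dots,y_k$. For $z=(z^\Theta,z_1,\dots,z_k)\in\mathbb R^{d+k}$, let $Tz$ be the unique vector in $\mathbb R^X$ with

$$\tau(Tz)=\pi z^\Theta,\qquad(Tz)(y_j)=\tilde\pi(y_j)\,z_j.$$

The map $T$ is a linear bijection, and $T\mathbf 1=\tilde\pi$.

**Part 1.** Put $F(z)=\Phi(Tz)$ if $Tz\ge0$, and $F(z)=\infty$ otherwise. Under the substitution $m_s=T(P(s),\alpha_1(s),\dots,\alpha_k(s))$, formula (4) becomes Definition 4.

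**Part 2.** Take $\mathcal M$ as in Appendix B. For each $A\in\mathcal M$, choose an optimal rule and minimizing references. Their columns $z_a=(P(a),\alpha_1(a),\dots,\alpha_k(a))$ sum to $\mathbf 1$. Discard the zero columns.

Replace each $z_a$ by $(1-\delta)z_a+\delta\bar z_a\mathbf 1$, where $\bar z_a$ is the average of its coordinates and $\delta=\epsilon/(2L)$. The new columns are strictly positive and still sum to $\mathbf 1$. The value of $F$ does not rise, since $F\ge0$ and $F(\mathbf 1)=0$. The gross payoff falls by at most $\epsilon$. Let $\mathcal Z$ be the finite set of columns obtained from all $A\in\mathcal M$.

Split $\theta^*$ into $k+1$ states, giving each of $y_1,\dots,y_k$ a small conditional probability. If that probability is small enough, $Tz$ is strictly positive for all $z\in\mathcal Z$. Take the posteriors $Tz/|Tz|$ with prices $F(z)/|Tz|$. After rescaling the weights,

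$$\mathrm{LP}(A)=\max\Big\{\sum_{z\in\mathcal Z}w_z\,[u_A(\pi z^\Theta)-F(z)]:\ w\ge0,\ \sum_zw_zz=\mathbf 1\Big\}.$$

Each feasible $w$ defines an experiment with references, so $\mathrm{LP}(A)\le V_C(A)$. The columns built from $A$ give $\mathrm{LP}(A)\ge V_C(A)-\epsilon$. By Lemma 3, for large $\kappa$ we have $|V_E-V_C|\le2\epsilon$ on $\mathcal M$, and hence $|V_E-V_C|\le4\epsilon$ on $\mathcal A_L$. Let $L\to\infty$ and $\epsilon\to0$.

**Parts 3 and 4.** Let $z_a$ be the nonzero columns of an optimal rule with its references. Maximize $\sum_aw_a[\langle\pi z_a^\Theta,a\rangle-F(z_a)]$ subject to $w\ge0$ and $\sum_aw_az_a=\mathbf 1$. The weights $w=\mathbf 1$ are optimal, and there are $d+k$ equality constraints. So some optimal solution has at most $d+k$ positive weights. This proves the first claim of part 3, and it shows that

$$V(A)=\max\{V(A'):\ A'\subset A,\ |A'|\le d+k\}. \tag{10}$$

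By part 1, (10) holds for environments with $k$ hidden states, and hence for their limits.

For $n\ge d$, choose $n$ full-support beliefs $p_1,\dots,p_n$ that span $\mathbb R^\Theta$, have mean $\pi$, and are at mutual distance at least $r=c_0n^{-1/(d-1)}$. Here $c_0>0$ depends only on $\pi$. For example, take $n$ lattice points, including an affine basis, from a small ball, and translate them to have mean $\pi$.

Let $P^0$ induce these posteriors with equal probabilities. Let $C_n$ be zero on the garblings of $P^0$ and infinite elsewhere.

This cost has order $n-d$. Number the signals so that the last $d$ vectors $P^0(j)$ are linearly independent. Let $F$ be zero on the closed cone

$$\Big\{\Big(\sum_jw_jP^0(j),\,w_1,\dots,w_{n-d}\Big):\ w\in\mathbb R^n_+\Big\}$$

and infinite elsewhere. If all columns lie in this cone, the coefficients $w_j(s)$ sum over $s$ to one for $j\le n-d$, because they are references. By linear independence they also sum to one for $j>n-d$. They therefore form a garbling. Conversely, every garbling supplies such coefficients.

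Let $A$ consist of the actions $a_j=\frac L2(2p_j-\|p_j\|^2)$, so that $A\in\mathcal A_L$ and

$$\langle p,a_j\rangle=\tfrac L2\big(\|p\|^2-\|p-p_j\|^2\big).$$

Under $C_n$, removing $i<n$ of these actions lowers the value by at least $\frac in\cdot\frac{Lr^2}2$.

For $n=d+k+1$, this contradicts (10), which completes part 3. For $n=2(d+k)$, every submenu in (10) loses at least $Lr^2/4$. Since $V_E$ satisfies (10), it must differ from $V_{C_n}$ by at least $Lr^2/8$ on $A$ or on one of these submenus. This proves part 4. ∎

## F Proof of Theorem 4

Put $g(v)=f^\star(\pi v)$ for $v\in\mathbb R^\Theta$. Then $g$ is increasing and has a positive definite Hessian, so $\nabla g$ is strictly positive. Also $g(0)=0$ and $\nabla g(0)=\pi$.

Theorem 2 of BDP, with their multiplier written as $\pi\ell$, states the following. The value $V(A)$ of $f$-information is the saddle value of

$$\max_{\alpha\in\Delta(A)}\min_{\ell\in\mathbb R^\Theta}\ \sum_a\alpha(a)\,g(a-\ell)+\langle\pi,\ell\rangle.$$

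A rule $P$ is optimal if and only if $\pi P(a)=\alpha(a)\nabla g(a-\ell)$ for some saddle point $(\alpha,\ell)$. In that case $\alpha$ is an $f$-mean of $P$.

By strict convexity, all saddle points share the same $\ell$. Put $t=\max_ag(a-\ell)$. Then $V(A)=t+\langle\pi,\ell\rangle$, and $(\alpha,\ell)$ is a saddle point exactly when $\alpha\ge0$ satisfies

$$\operatorname{supp}\alpha\subset\{a:g(a-\ell)=t\},\qquad\sum_a\alpha(a)=1,\qquad\sum_a\alpha(a)\nabla g(a-\ell)=\pi. \tag{11}$$

*Step 1: a compact set.* Let $\Gamma=\{v:g(v)-\langle\pi,v\rangle\le2L\}$. This set is convex. It is compact because the convex function $g-\langle\pi,\cdot\rangle$ has the unique minimizer $0$. For $A\in\mathcal A_L$ and $a\in A$,

$$g(a-\ell)-\langle\pi,a-\ell\rangle\le V(A)-\langle\pi,a\rangle\le2L.$$

So $a-\ell\in\Gamma$.

*Step 2: the environment.* Choose $0<\zeta<\min_{v\in\Gamma}\nabla_{\theta^*}g(v)$. Since $0\in\Gamma$, we have $\zeta<\pi(\theta^*)$. Split $\theta^*$ in two, so that one part $y$ has probability $\tilde\pi(y)=\zeta$.

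For $v\in\Gamma$, let $m_v\in\mathbb R^X$ be determined by $\tau m_v=\nabla g(v)$ and $m_v(y)=\zeta$. It is strictly positive. Put $q_v=m_v/|m_v|$. Define the linear map $R(v,t)=v-(t/\zeta)\delta_y\in\mathbb R^X$, which satisfies

$$\langle m_v,R(v',t')\rangle=\langle\nabla g(v),v'\rangle-t'.$$

The side actions are

$$b_v=\kappa\log q_v-R(v,g(v)),\qquad v\in\Gamma.$$

They form a compact set.

*Step 3: admissibility.* Given $A\in\mathcal A_L$, put $\lambda=\ell+(t/\zeta)\delta_y$. Then $\langle\tilde\pi,\lambda\rangle=V(A)$. Fix $a\in A$ and $v\in\Gamma$, and write $w=a-\ell$ and $\sigma=t-g(w)\ge0$. The left side of (2) at $(a,b_v)$ is $\langle q_v,e^{Y/\kappa}\rangle$, where $Y=R(w-v,\,t-g(v))$. We have

$$\langle m_v,Y\rangle=-\sigma-\big[g(w)-g(v)-\langle\nabla g(v),w-v\rangle\big].$$

On $\Gamma$, the function $g$ is strongly convex and Lipschitz, and $|m_v|$ is bounded. The number $\sigma$ is also bounded, being a difference of two values of $g$ on $\Gamma$. So there are constants $c_1,c_2>0$, independent of $A$, $a$, $v$, and $\kappa$, such that

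$$\langle q_v,Y\rangle\le-c_1\big(\sigma+\|w-v\|^2\big),\qquad\|Y\|_\infty^2\le c_2\big(\sigma+\|w-v\|^2\big).$$

Take $\kappa$ larger than $c_2/c_1$ and larger than the resulting uniform bound on $\|Y\|_\infty$. By (F3), $\lambda$ is admissible. Moreover, (2) binds exactly when $v=a-\ell$ and $g(a-\ell)=t$, and then the posterior is $q_{a-\ell}$.

*Step 4: optimal strategies.* The strategies that satisfy condition 2 of Lemma 1 with this $\lambda$ are the families $\alpha(a)\,m_{a-\ell}$, with $\alpha\ge0$ supported on $\{a:g(a-\ell)=t\}$, that sum to $\tilde\pi$. At the state $y$, this adding-up condition says $\sum_a\alpha(a)=1$. Its marginal on $\Theta$ says $\sum_a\alpha(a)\nabla g(a-\ell)=\pi$. These two equations determine the vector on $X$, so the conditions are exactly (11).

Since (11) has a solution, $\lambda$ attains $D(A)$, and these families are all the optimal strategies. Thus $D(A)=V(A)$. In particular $D(\{0\})=0$, so $V_E(A)=V(A)$. The observed rule satisfies $\pi P(a)=\alpha(a)\nabla g(a-\ell)$. In state $y$, action $a$ has probability $\alpha(a)m_{a-\ell}(y)/\zeta=\alpha(a)$. ∎

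## G Proof of Proposition 1

For the upper bound, draw $b$ from a strategy that is optimal for the menu $\{0\}$. Draw $s$ from $P_{\tau x}$, independently of $b$ given $x$. Then

$$I(x;s,b)\le I(x;b)+I(x;s)=I(x;b)+I(P,\pi).$$

Substituting into the definition of $C_E$ gives $C_E(P,\pi)\le\kappa I(P,\pi)$.

For the lower bound, take any strategy on $S\times B$ with observed part $P$. With $\mathsf H$ denoting Shannon entropy,

$$I(x;s,b)\ge \mathsf H(\theta,\omega)-\mathsf H(\theta\mid s)-\mathsf H(\omega\mid b)=I(P,\pi)+I(\omega;b)-I(\theta;\omega).$$

Drawing $b$ from its conditional distribution given $\omega$ is a feasible strategy for the menu $\{0\}$. It has the same expected side payoff and uses information $I(\omega;b)$. Hence

$$\mathbb E[b(x)]-\kappa I(\omega;b)\le W(\pi,\{0\}).$$

The last two displays give $C_E(P,\pi)\ge\kappa[I(P,\pi)-I(\theta;\omega)]$. ∎
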